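\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,slashed}
\begin{document}
\title{Strange-Quark Mass Effects on Spectator Scattering and\\
Annihilation Corrections in $B_s\to PV$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions for $B_s\to PV$ decays in QCD factorization commonly borrow the
end-point parameters $X_H$ and $X_A^{i,f}$ from $B_{u,d}$ decays, a
universality that fits have been unable to confirm or exclude. We examine it
analytically, by calculating the terms linear in the light-quark masses in the
spectator-scattering and annihilation amplitudes, at order $\alpha_s$ and in
the usual two-particle twist-3 approximation. It is found that a soft strange
quark raises the degree of the end-point singularity. Spectator scattering in
$B_s$ decays acquires a term $m_sX_H^2$, and factorizable annihilation
acquires a term $m_s(X_A^f)^3$ when an $s\bar s$ pair is created. Their
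coefficients are fixed by the equations of motion, and a flavor-dependent
cutoff scale cannot reproduce them. For $B_s\to KK^*$ the mass terms in
factorizable annihilation cancel. With the published best-fit parameters and
the standard end-point prescription, the $B_s$ spectator amplitudes are about
twice their universal values, and annihilation into $K\phi$ is reduced by
$15\%$. In addition, we show that the two lifetime components of untagged
$B_s\to K^0\bar K^{*0}$ decays separate $X_A^f$ from $X_A^i$.
\end{abstract}
\maketitle

\section{introduction}
\label{sec01}

Charmless decays of the $B_s$ meson into a pseudoscalar ($P$) and a vector
($V$) meson are now measured well enough to be compared with their $B_{u,d}$
counterparts. An amplitude analysis by LHCb gives \cite{LHCb19}
\begin{eqnarray}
{\cal B}(B_s\to K^{\pm}K^{*\mp})&=&(18.6\pm4.7)\times10^{-6},\\
{\cal B}(B_s\to K^0\bar K^{*0}+\bar K^0K^{*0})&=&(19.8\pm5.7)\times10^{-6},
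\end{eqnarray}
with the errors added in quadrature. The parent three-body rates have since
been remeasured \cite{LHCb26}, and a time-dependent analysis has been proposed
\cite{CGL}.

In QCD factorization (QCDF) \cite{BBNS,BN}, the comparison is limited by hard
spectator scattering (HSS) and weak annihilation (WA). Their end-point
divergences are represented by complex numbers: $X_H$ for HSS, and $X_A^i$
($X_A^f$) for WA with the gluon emitted from the initial (final) quarks. Chang,
Hu, Sun and Yang \cite{CHSY} asked whether these numbers are the same for $B_s$
and $B_{u,d}$ decays. Their fit allowed this universality but constrained it
only weakly. They then assumed it, and predicted the $B_s\to PV$ observables
from the $B_{u,d}$ values
\begin{equation}
(\rho_H,\phi_H)=(\rho_A^i,\phi_A^i)=(3.08,-145^\circ),\qquad
(\rho_A^f,\phi_A^f)=(0.83,-36^\circ),
\label{fit}
\end{equation}
in the notation of Eq.~(\ref{rule}) below.

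The question has gained importance since. (1) Universal end-point parameters
enter the predictions for the $B_s/B_d$ ratios used to search for new physics
\cite{Biswas}. (2) Recent global analyses of $B\to PP$ decays need flavor
breaking, and introduce it through factorizable effects
\cite{Burgos,Fang}. Here we calculate the explicit dependence of the HSS and WA
amplitudes on the strange-quark mass. This determines, within the
approximations that define $X_H$ and $X_A^{i,f}$, which of them the mass
affects, in which decays, and by how much.

Section II reviews earlier work and derives the amplitudes. Section III gives
the numerical consequences and a way to separate the two WA parameters
experimentally. Section IV collects the conclusions.

\section{HSS and WA corrections with massive light quarks}
\label{sec02}

The standard prescription for the divergent integrals is \cite{BBNS,BN}
\begin{equation}
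\int_0^1\frac{du}{u}\to X=(1+\rho e^{i\phi})\ln\frac{m_B}{\Lambda_h},\qquad
\int_0^1\frac{du}{u}\ln u\to-\frac{X^2}{2},
\label{rule}
\end{equation}
with $\Lambda_h=0.5$ GeV. For massless quarks, HSS is linear in $X_H$ and WA is
quadratic in $X_A$.

Several kinds of flavor dependence have been studied.
(1) References \cite{Zhu,Bobeth} relax universality and fit the parameters.
The distinction between $X_A^i$ and $X_A^f$ is due to Ref.~\cite{Zhu}.
(2) Asymmetric twist-2 distribution amplitudes (DAs) distinguish $s\bar s$ from
light-pair creation \cite{MPS,Kagan}. Kagan's analysis \cite{Kagan} is the
closest to ours for WA, but neglects the light-quark masses.
(3) L\"u {\it et al.} \cite{LSWW} keep the spectator momentum in the twist-2
part of WA and relate $X_A^i$ to the $B$-meson DA, whose own $m_s$ dependence
is studied in Ref.~\cite{FLS}. This does not address $X_H$ or $X_A^f$.
(4) Quark masses are known to produce end-point logarithms in twist-3 DAs
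\cite{BBKT,BBL}, and have been kept in heavy-to-light form factors of
nonrelativistic bound states \cite{BellF}. Ball, Braun and Lenz \cite{BBL} also
noted that masses violate the relations among the twist-3 DAs. The QCDF kernels
were simplified with those relations, so one cannot just insert the massive
DAs into them. To our knowledge, the kernels that are needed have not been
given before.

We work to first order in the light-quark masses and otherwise retain the
approximations of Ref.~\cite{BN}:
(i) one-gluon exchange;
(ii) two-particle DAs through twist three, with three-particle DAs set to zero
in the equations of motion;
(iii) the spectator momentum is neglected except in the gluon propagator of
HSS. In power corrections we identify $m_B$ with $m_b$.

The first step is the meson projector. Let the quark have mass $m_1$ and
momentum $k_1=xp+k_\perp+\dots$, and the antiquark mass $m_2$ and momentum
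$k_2=\bar xp-k_\perp+\dots$, where $\bar x=1-x$. With $\bar p$ the light-like
momentum of the other meson, define
\begin{equation}
s=2p\cdot\bar p=m_B^2,\qquad
\Pi=\slashed p\slashed{\bar p}/s,\qquad \bar\Pi=1-\Pi .
\end{equation}
We write the projector as $NG$, up to normalization, with
$(G,\eta)=(\gamma_5,-1)$ for $P$ and $(1,+1)$ for a longitudinal $V$. Under
(ii) the equations of motion are
$(\slashed k_2+m_2)NG=NG(\slashed k_1-m_1)=0$. Since
$\slashed p\Pi=\bar\Pi\slashed p=0$ and $G\slashed p=\eta\slashed pG$, they are
solved at this order by
\begin{equation}
N=\Big(\slashed p+\eta\frac{m_1}{x}\Pi-\frac{m_2}{\bar x}\bar\Pi\Big)\Phi(x)
-S(x)\frac{\slashed k_2\slashed k_1}{k_2\cdot k_1}.
\label{proj}
\end{equation}
Here $\Phi$ is the twist-2 DA and the last structure is that of
Ref.~\cite{BN}. After averaging over the direction of $k_\perp$, the fraction
becomes $2\bar x\Pi+2x\bar\Pi-x\bar x\slashed p\gamma_\perp^\nu\partial_\nu$,
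where $\partial_\nu=\partial/\partial k_\perp^\nu$ acts on the hard amplitude.
Hence
\begin{gather}
N=\slashed p\,\Phi-\sigma-\tau(\Pi-\bar\Pi)
+x\bar xS\,\slashed p\gamma_\perp^\nu\partial_\nu,\nonumber\\
\sigma=S+\Big(\frac{m_2}{\bar x}-\eta\frac{m_1}{x}\Big)\frac{\Phi}{2},\qquad
\tau=(\bar x-x)S-\Big(\frac{m_2}{\bar x}+\eta\frac{m_1}{x}\Big)\frac{\Phi}{2}.
\label{st}
\end{gather}

The covariant definitions of the DAs \cite{BF} identify these coefficients.
For $P$, one has $\sigma=\mu_P\phi_p$, $\tau=\mu_P\phi_\sigma'/6$ and
$x\bar xS=\mu_P\phi_\sigma/6$, with $\mu_P=m_P^2/(m_1+m_2)$ and
$\int_0^1\phi_p=1$. For $V$, one has $\tau=-\mu_Vh_\parallel^{(t)}$,
$x\bar xS=\mu_V\int_0^x(\Phi_\perp-h_\parallel^{(t)})$ and $\int_0^1\sigma=0$,
with $\mu_V=m_Vf_V^\perp/f_V$. Eliminating $\tau$ gives
\begin{equation}
x\bar xS'=\frac{1+\eta}{2}\mu_V\Phi_\perp
-\Big(\frac{m_2}{\bar x}+\eta\frac{m_1}{x}\Big)\frac{\Phi}{2}.
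\label{ode}
\end{equation}
For the asymptotic forms $\Phi=\Phi_\perp=6x\bar x$, the normalized solution is
\begin{equation}
S=S_0+3m_2\big(\ln\bar x+\tfrac12\big)-3\eta m_1\big(\ln x+\tfrac12\big),
\label{S}
\end{equation}
with $S_0=\mu_P$ for $P$ and $S_0=3\mu_V(2x-1)$ for $V$. The resulting $\phi_p$
agrees with Eq.~(3.24) of Ref.~\cite{BBL}.

Next consider HSS for $(V-A)\otimes(V-A)$ operators. The emitted meson $M_2$
has momentum $q$ and quark fraction $x$. The recoiling meson $M_1$ contains a
quark of mass $\hat m$ and fraction $y$, and the spectator antiquark of mass
$m_{\rm sp}$ and final momentum $k_2$. Terms linear in the masses of the
constituents of $M_2$ have an odd trace and vanish. The eikonal terms of the
two gluon attachments to $M_2$ cancel. To the remainder we apply
${\rm tr}[\Gamma\gamma^\mu P_L]\gamma_\mu P_L=2\Gamma^RP_L$, where
$P_L=(1-\gamma_5)/2$ and $\Gamma^R$ is the odd string $\Gamma$ reversed. This
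leaves on the $b$-quark line the vertex $W^\alpha P_L/(q\cdot k_2)$, with
\begin{equation}
W^\alpha=\frac{\slashed k_2\gamma^\alpha\slashed q}{x}
-\frac{\slashed q\gamma^\alpha\slashed k_2}{\bar x},\qquad
k_{2\alpha}W^\alpha=0 .
\end{equation}

The initial spectator momentum $l$ enters through
$\omega=k_2\cdot l/(v\cdot k_2)$ only, where $v$ is the $B$ velocity. The gluon
virtuality is $-\bar ym_B\omega$. We may therefore take the light-like
separation in the $B$-meson matrix element along $k_2$, which gives the
projector \cite{GN,BF}
\begin{equation}
(1+\slashed v)\Big[\phi_+(\omega)+\big(\phi_-(\omega)-\phi_+(\omega)\big)
\frac{\slashed k_2}{2v\cdot k_2}\Big]\gamma_5 .
\end{equation}
It stands to the left of $\gamma_\alpha N_1$. Moving $\slashed k_2$ to the
right, and using $k_2\cdot W=0$ and the Dirac equation, turns the square
bracket into
\begin{equation}
\phi_+-\frac{m_{\rm sp}}{\bar ym_B}(\phi_--\phi_+).
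\label{Bfac}
\end{equation}
For the remaining trace we need
\begin{equation}
W^\alpha(1-\slashed v)\gamma_\alpha=
\frac{2}{\bar x}\big(\slashed q\slashed k_2+2v\cdot k_2\,\slashed q\big)
-\frac{2}{x}\big(\slashed k_2\slashed q+2v\cdot q\,\slashed k_2\big).
\end{equation}
The part containing $\gamma_5$ vanishes, as there are only three independent
vectors. Equation~(\ref{proj}) then yields
\begin{equation}
\frac{{\rm tr}[N_1W^\alpha(1-\slashed v)\gamma_\alpha]}
{16\,(v\cdot k_2)(q\cdot k_2)}
=\frac{\Phi_1}{\bar x\bar y}+\frac{2S_1}{m_Bx\bar y}
-\frac{\Phi_1}{m_B\bar y}
\Big(\frac{\eta\hat m}{xy}+\frac{m_{\rm sp}}{\bar x\bar y}\Big).
\end{equation}
Multiplying by Eq.~(\ref{Bfac}), we obtain
\begin{equation}
H=\frac{B_{M_1M_2}}{A_{M_1M_2}}\,m_B\!\int\!\frac{d\omega}{\omega}\,dx\,dy\,
\Phi_2(x)\bigg\{\phi_+\bigg[\frac{\Phi_1}{\bar x\bar y}
+\frac{2S_1-\eta\hat m\Phi_1/y}{m_b\,x\bar y}\bigg]
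-\phi_-\frac{m_{\rm sp}\Phi_1}{m_b\,\bar x\bar y^2}\bigg\},
\label{H}
\end{equation}
in the normalization of Ref.~\cite{BN}, whose result is recovered for massless
quarks. For $(V-A)\otimes(V+A)$ operators the string is not reversed, so the
braces change sign and $x\leftrightarrow\bar x$.

The last term of Eq.~(\ref{H}) diverges at $\omega\to0$ as well as at
$\bar y\to0$. Both are limits of small gluon virtuality, so they can be
regulated together. Multiply the gluon propagator by any complex function
$D(\bar ym_B\omega)$ that approaches $0$ at the origin and $1$ at infinity like
a power. To the accuracy needed, (ii) implies
$\phi_-(\omega)=\int_\omega^\infty d\omega'\phi_+(\omega')/\omega'$ \cite{BF}.
The substitution $z=\bar y\omega/\omega'$ gives
\begin{equation}
\int\frac{d\omega}{\omega}\phi_-\int d\bar y\,\frac{\Phi_1}{\bar y^2}\,D
=\int\frac{d\omega'}{\omega'}\phi_+(\omega')\int_0^1\frac{dz}{z}\,
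D(zm_B\omega')\int_z^1d\bar y\,\frac{\Phi_1}{\bar y^2}.
\label{swap}
\end{equation}
Every term now carries the same weight
$\bar D(zm_B)=\lambda_B\int d\omega\,\phi_+(\omega)D(zm_B\omega)/\omega$, where
$\lambda_B^{-1}=\int d\omega\,\phi_+/\omega$. Define
\begin{equation}
X_H=\int_0^1\frac{dz}{z}\bar D,\qquad Y=\int_0^1\frac{dz}{z}\bar D\ln z .
\end{equation}
Differentiation gives $dY/d\ln m_B=-X_H$, and $dX_H/d\ln m_B=1$ up to power
corrections. Therefore $Y=-(X_H^2+c)/2$ with a constant $c$ independent of
$m_B$. The standard rule (\ref{rule}) is the choice $c=0$.

For symmetric $\Phi_2$, write
$H=(B_{M_1M_2}/A_{M_1M_2})(m_B/\lambda_B)\langle x^{-1}\rangle_{M_2}\,h$, and
take $\Phi_1$ asymptotic. The last integral in Eq.~(\ref{swap}) is then
$-6(\ln z+1-z)$. In units of $6m_{\rm sp}/m_b$, the $\phi_-$ term contributes
$Y+X_H-1$ to $h$, and $S_1$ contributes $Y+X_H/2$. The total is
\begin{equation}
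h=h_0-\frac{3m_{\rm sp}}{m_b}\big(2X_H^2-3X_H+2+2c\big)
-\frac{\eta\hat m}{m_b}\big(3X_H+6-\pi^2\big).
\label{h}
\end{equation}
The massless part is $h_0=3+r_\chi X_H$ for $M_1=P$ and
$h_0=3+3r_\chi(X_H-2)$ for $M_1=V$, with $r_\chi=2\mu_{P,V}/m_b$.

Equation~(\ref{h}) is our first main result. The spectator amplitude has a
double logarithm in $B_s$ decays and only a single one in $B_{u,d}$ decays. The
coefficients of $X_H^2$ and $X_H$ do not depend on $D$. A different hadronic
cutoff for $B_s$, or a different shape of $\phi_+$, shifts $X_H$ by an
$m_b$-independent amount, and so cannot cancel a term growing as $\ln^2m_b$.

We turn to factorizable annihilation, $A_3^f$, which is the matrix element of a
pseudoscalar density between the vacuum and the two mesons. Take $M_1M_2=VP$,
so that $P$ contains the quark from the weak vertex and $V$ the antiquark. Call
their masses $\hat m_P$ and $\hat m_V$. The gluon creates a pair of mass $m_q$.
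Its antiquark enters $P$ with momentum $k_{\bar q}$ and fraction $u$, and its
quark enters $V$ with momentum $k_q$ and fraction $w$. After the two $\gamma_5$
are combined, the sum of the two diagrams is proportional to
$T_a/(uw^2)+T_b/(u^2w)$, where
\begin{align}
T_a&={\rm tr}\big[\gamma_\alpha N_P\gamma^\alpha
(\slashed p_P+\slashed k_q-\hat m_P)N_V\big],\nonumber\\
T_b&={\rm tr}\big[N_P(-\slashed p_V-\slashed k_{\bar q}+\hat m_V)
\gamma^\alpha N_V\gamma_\alpha\big].
\end{align}
Using $\gamma_\alpha N\gamma^\alpha=-2\slashed p\,\Phi-4\sigma$, we find
\begin{align}
\frac{T_a}{4s}&=-2\sigma_P\Phi_V+\hat m_P\Phi_P\Phi_V
+w(\sigma_V-\tau_V+2\bar wS_V)\Phi_P,\nonumber\\
\frac{T_b}{4s}&=2\sigma_V\Phi_P-\hat m_V\Phi_P\Phi_V
-u(\sigma_P+\tau_P+2\bar uS_P)\Phi_V,
\end{align}
where the explicit $S$ terms come from $\partial_\nu$. Regard the DAs as
functions of $u$ and $w$, and set $R_P=S_P$ and $R_V=-S_V$. Inserting
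Eq.~(\ref{st}) gives
\begin{equation}
A_3^f(VP)=-A_3^f(PV)=-\frac{4\pi\alpha_s}{m_b}{\cal F},
\label{A3f}
\end{equation}
where the $PV$ case follows by charge conjugation, and
\begin{align}
{\cal F}=\int du\,dw\,\bigg\{&R_P\Phi_V\frac{1+w}{uw^2}
+R_V\Phi_P\frac{1+u}{u^2w}\nonumber\\
&+\frac{\Phi_P\Phi_V}{u^2w^2}\bigg[m_q+\frac{u+w}{2}
\Big(\hat m_P\frac{u}{\bar u}-\hat m_V\frac{w}{\bar w}\Big)\bigg]\bigg\}.
\label{Fgen}
\end{align}
The first line contains the known kernels \cite{BN}. The second line would be
missed by substituting massive DAs into them.

For asymptotic twist-2 DAs, Eqs.~(\ref{rule}) and (\ref{S}) give, with
$X=X_A^f$,
\begin{gather}
\int du\,\Phi\frac{1+u}{u^2}=3(2X-1),\qquad
\int du\,\frac{\Phi}{u^2}=6(X-1),\nonumber\\
\int du\,dw\,\frac{\Phi_P\Phi_V}{u^2w^2}(u+w)\frac{u}{\bar u}=18X,\nonumber\\
\int\frac{du}{u}R_P=\mu_PX+\frac32m_qX(1-X)
+\frac32\hat m_P\Big(X-\frac{\pi^2}{3}\Big),\nonumber\\
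\int\frac{dw}{w}R_V=3\mu_V(X-2)+\frac32m_qX(1-X)
-\frac32\hat m_V\Big(X-\frac{\pi^2}{3}\Big).
\end{gather}
Our second main result follows:
\begin{align}
{\cal F}={\cal F}_0&-9m_q(X-1)(2X^2-5X+4)\nonumber\\
&+\frac92(\hat m_P-\hat m_V)\Big[(2X-1)\Big(X-\frac{\pi^2}{3}\Big)+2X\Big],
\label{F}
\end{align}
where ${\cal F}_0=3(2X-1)[\mu_PX+3\mu_V(X-2)]$ is the standard expression.
The cubic term appears when the created pair is $s\bar s$, whatever the parent
meson. The $m_q$ term is negative for every real $X>1$. In $B_s\to KK^*$ one
has $m_q\simeq0$ and $\hat m_P=\hat m_V=m_s$, so that the mass terms cancel for
all $X$.

The higher degree is not special to asymptotic DAs. Suppose
$\Phi\simeq6\kappa u$ near the end point at which the strange parton has
fraction $u$. Equation~(\ref{ode}) then gives a logarithm $3\kappa m_s\ln u$ in
$S_1$ or $R_{P,V}$, and the most singular terms become
\begin{equation}
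h\supset-6\kappa\frac{m_s}{m_b}X_H^2,\qquad
{\cal F}\supset-18\kappa_P\kappa_V\,m_s\,(X_A^f)^3 .
\label{lead}
\end{equation}
By contrast, any finite number of Gegenbauer moments leaves the degree of the
massless amplitudes unchanged.

It remains to treat the other WA building blocks. In $A_3^i$, emission from the
spectator is proportional to the gluon momentum and drops out by current
conservation. Emission from the $b$ quark is proportional to
$p_B^\alpha/(1-\bar u\bar w)$. From
${\rm tr}[N_PN_V\slashed p_B]=-2s[(\sigma_V+\tau_V)\Phi_P
+(\sigma_P-\tau_P)\Phi_V]$ we get, for both $VP$ and $PV$,
\begin{equation}
A_3^i=\frac{4\pi\alpha_s}{m_b}\int du\,dw\,
\frac{\bar uR_P\Phi_V-\bar wR_V\Phi_P
+\frac12m_q\Phi_P\Phi_V(u^{-1}-w^{-1})}{uw\,(1-\bar u\bar w)} .
\label{A3i}
\end{equation}
For equal twist-2 DAs the $m_q$ terms are antisymmetric in $u\leftrightarrow w$
and integrate to zero. The $\hat m$ terms of $R_{P,V}$ are finite at the soft
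end point and do not raise the degree. In $A_{1,2}^{i,f}$ a single mass
insertion makes the final-state trace odd, and the mass in the spectator
propagator is removed by the Dirac equation. These blocks have no term of order
$m_s/m_b$. Terms of order $m_s\mu_{P,V}/m_b^2$ compete with twist four and are
beyond our accuracy.

\section{numerical results and discussion}
\label{sec03}

The numbers below are direct evaluations of Eqs.~(\ref{h}) and (\ref{F}); no
new fit is performed. We neglect $m_{u,d}$ in the mass terms, set $c=0$, and
use $\ln(m_B/\Lambda_h)=2.373$ for all modes. The inputs at $2$ GeV are
\begin{equation}
(m_s,\,m_b,\,\mu_P,\,\mu_\rho,\,\mu_{K^*},\,\mu_\phi)
=(0.095,\,4.9,\,2.5,\,0.53,\,0.67,\,0.78)\ {\rm GeV}.
\end{equation}
Equation~(\ref{fit}) corresponds to $X_H=-3.61-4.19i$ and $X_A^f=3.97-1.16i$.
To isolate the mass terms we keep the twist-2 DAs asymptotic. The known effects
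of the Gegenbauer moments \cite{Kagan,Zhu} are contained in Eqs.~(\ref{H}) and
(\ref{Fgen}), and should be included in a full analysis.

\begin{table}[ht]
\caption{The spectator amplitude in $B_s$ decays without ($h_0$) and with ($h$)
the mass terms.}
\label{tabH}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 &\multicolumn{2}{c}{$\rho_H=0$}&\multicolumn{3}{c}{Eq.~(\ref{fit})}\\
$M_1$&$h_0$&$h$&$h_0$&$h$&$|h/h_0|$\\ \hline
$K$   &5.42&5.06&$-0.7-4.3i$&$-0.9-8.5i$&2.0\\
$K^*$ &3.31&2.95&$-1.6-3.4i$&$-1.8-7.7i$&2.1\\
$\phi$&3.36&2.94&$-2.4-4.0i$&$-2.3-8.0i$&1.8
\end{tabular}
\end{ruledtabular}
\end{table}

For HSS, Table~\ref{tabH} shows the following.
(1) At $\rho_H=0$ the mass terms reduce the amplitude by $7$--$13\%$.
(2) At the fitted point they are as large as the whole massless amplitude. For
a recoiling kaon, the massless formula would need
$(\rho_H,\phi_H)\simeq(4.4,-127^\circ)$ to imitate them. The spectator part of
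the color-suppressed coefficient $\alpha_2$ is proportional to $h$, so this
affects $\bar B_s\to\pi^0\phi$, $\pi^0K^{*0}$ and $\rho^0K^0$, the modes
singled out in Ref.~\cite{CHSY} as probes of HSS.
(3) The factor of two is not a precise prediction. It relies on $c=0$, each
unit of $c$ changing $h$ by $-0.12$, and terms of relative order
$m_s/\lambda_B$ are omitted. It does show that using the massless formula with
a common, large $X_H$ for $B_s$ and $B_{u,d}$ is not a controlled
approximation.

\begin{table}[ht]
\caption{The ratio ${\cal F}/{\cal F}_0$ for the decays to which $A_3^f$
contributes.}
\label{tabF}
\begin{ruledtabular}
\begin{tabular}{lccc}
Decay modes&$(m_q,\hat m_P,\hat m_V)$&$\rho_A^f=0$&Eq.~(\ref{fit})\\ \hline
$B_s\to KK^*$          &$(0,m_s,m_s)$&1   &1\\
$B_{u,d,s}\to\pi K^*$  &$(0,0,m_s)$  &0.99&0.98\\
$B_{u,d,s}\to\rho K$   &$(0,m_s,0)$  &1.01&1.02\\
$B_{u,d}\to KK^*$      &$(m_s,0,0)$  &0.95&$0.86+0.07i$\\
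$B_{u,d,s}\to K\phi$   &$(m_s,0,m_s)$&0.94&$0.85+0.07i$
\end{tabular}
\end{ruledtabular}
\end{table}

For WA, Table~\ref{tabF} leads to four observations.
(1) The mass terms change the transfer of $A_3^f$ from
$B_{u,d}\to\pi K^*,\rho K$ to $B_s\to KK^*,\pi K^*,\rho K$ by a few percent at
most.
(2) For $K\phi$, the corrected amplitude equals the massless one at
$(\rho_A^f,\phi_A^f)\simeq(0.71,-34^\circ)$, in place of $(0.83,-36^\circ)$.
A shift of this kind has been found empirically. Cheng and Chua \cite{CC}
needed a separate value $(0.70,-40^\circ)$ for $K\phi$, against
$(0.87,-30^\circ)$ and $(1.07,-70^\circ)$ for the other $PV$ and $VP$ modes.
Their inputs differ from ours, so only the direction and rough size should be
compared.
(3) The $14\%$ reduction occurs in $B_d\to K^0\bar K^{*0}$ but not in its
U-spin partner $B_s\to K^0\bar K^{*0}$. It therefore survives in the ratios of
Ref.~\cite{Biswas}.
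(4) Since ${\cal F}_0$ is quadratic, fits find two solutions for $X_A^f$
\cite{SCHY}. The cubic term distinguishes them. For $B_{u,d}\to KK^*$ the second
root, $X=-2.58+1.16i$, has the same ${\cal F}_0$ but gives
${\cal F}/{\cal F}_0=1.32-0.07i$.

To see whether the reduction depends on the rule (\ref{rule}), we repeat the
calculation with a cutoff on the gluon virtuality, $uw>e^{-L}$. Up to
exponentially small terms, this amounts to inserting $(uw)^\epsilon$ in
Eq.~(\ref{Fgen}), expanding about $\epsilon=0$, and replacing $\epsilon^{-n}$
by $L^n/n!$ for $n\ge0$. For $\hat m_P=\hat m_V=0$ the integral is
\begin{equation}
\frac{12}{\epsilon(\epsilon+2)}\bigg[\frac{\mu_P}{\epsilon}
+\frac{3\mu_V(1-\epsilon)}{\epsilon(\epsilon+1)}
+\frac{3m_q(\epsilon-2)}{\epsilon^2}\bigg]
+\frac{36m_q}{\epsilon^2(\epsilon+1)^2},
\end{equation}
and hence
\begin{align}
{\cal F}={}&\mu_P\big(3L^2-3L+\tfrac32\big)
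+\mu_V\big(9L^2-45L+\tfrac{117}{2}\big)\nonumber\\
&-m_q\big(6L^3-36L^2+90L-117\big).
\end{align}
We fix $L$ by requiring the same massless $KK^*$ amplitude,
${\cal F}_0=(252-205i)$ GeV. The root with positive real part is
$L=5.89-1.68i$. It gives ${\cal F}/{\cal F}_0=0.87+0.07i$, close to the
$0.86+0.07i$ of Table~\ref{tabF}.

Finally, $X_A^f$ and $X_A^i$ can be separated in $B_s$ data. The density
$\bar si\gamma_5s$ is even under $C$, so for $B_s\to KK^*$ the relation
$A_3^f(PV)=-A_3^f(VP)$ holds to all orders in QCD. This is in the spirit of
Lipkin's argument for opposite $PV$ and $VP$ penguin amplitudes \cite{Lipkin}.
Independent parameters for the two orderings, as in Refs.~\cite{BN,CC}, thus
cannot describe this topology.

The penguin operators carry the factor $V_{tb}V_{ts}^*$, which also sets the
phase of $B_s$ mixing. Choose it real and neglect $CP$ violation in mixing. The
light eigenstate $B_L$ is then $CP$ even, and
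\begin{equation}
\langle0|\bar si\gamma_5b+\bar bi\gamma_5s|B_L\rangle=0,
\label{BL}
\end{equation}
because the operator is $CP$ odd. Hence $A_3^f$ does not contribute to any
$B_L\to KK^*$ decay. For the neutral kaon modes all annihilation terms are
proportional to $V_{tb}V_{ts}^*$. With asymptotic twist-2 DAs, each $A_k^i$ is
the same for the two orderings, by Eq.~(\ref{A3i}) and Ref.~\cite{BN}. The
annihilation amplitudes of $\bar B_s\to K^0\bar K^{*0}$ and
$\bar B_s\to\bar K^0K^{*0}$ are therefore $I(X_A^i)\pm F(X_A^f)$. The mass
eigenstates select their sum and difference, and Eq.~(\ref{BL}) assigns the sum
to $B_L$. The untagged rate \cite{Dunietz} for either final state takes the
form
\begin{equation}
\Gamma(t)=R_L(X_A^i,X_H)\,e^{-\Gamma_Lt}+R_H(X_A^f,X_H)\,e^{-\Gamma_Ht},
\end{equation}
where $X_H$ enters through the emission amplitudes. The branching fraction and
the effective lifetime together determine $R_L$ and $R_H$. They give one
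constraint on each WA parameter that is independent of the other, without
flavor tagging.

\section{summary}
\label{sec04}

We have calculated the terms linear in the light-quark masses in the HSS and WA
amplitudes of $B\to PV$ decays, and used them to examine the universality of
the end-point parameters. The conclusions are the following.
\begin{itemize}
\item
The massless HSS formula with a universal $X_H$ does not extend to $B_s$
decays. A strange spectator adds the double logarithm of Eq.~(\ref{h}), with the
same coefficient for any regulator of the gluon virtuality. It is a $10\%$
effect at $\rho_H=0$ and of order one at the parameters used in
Ref.~\cite{CHSY}.
\item
The mass dependence of $A_3^f$, Eq.~(\ref{F}), is governed by the created pair.
It cancels in $B_s\to KK^*$, is about $2\%$ in $\pi K^*$ and $\rho K$, and
suppresses $s\bar s$ creation by about $15\%$ at the fitted point. For equal
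twist-2 DAs, no stronger singularity accompanies $X_A^i$ at this order.
\item
The short-lived component of $B_s\to KK^*$ is free of $A_3^f$ to all orders.
For the neutral modes and asymptotic DAs, the long-lived component is free of
$X_A^i$.
\end{itemize}
The first two conclusions hold within the approximations (i)--(iii). They do
not determine the end-point parameters, nor exclude further flavor breaking
from other power corrections. The new terms require no additional parameter
under the standard prescription, and can be included directly in a combined fit
of $B_{u,d}$ and $B_s$ decays.

\end{document}
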